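\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{The Probability of Generating an Arbitrary Lattice by Gaussian Vectors with Applications to Convex Windows and a Conjecture of Fontein and Wocjan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $m>n$ independent discrete Gaussian vectors generate a lattice of rank $n$ with probability close to $\prod_{j=m-n+1}^m\zeta(j)^{-1}$. The estimate is uniform over all lattices. In high dimension, it applies as soon as the Gaussian parameter exceeds the smoothing parameter by a fixed factor greater than one, and this threshold is sharp. We deduce the same formula for lattice points drawn uniformly from a convex window. This proves the conjecture of Fontein and Wocjan that $n+1$ points from a single cube generate a lattice with constant probability, and it shows that the side of the cube need only be polynomially larger than the covering radius.
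\end{abstract}

\section{Introduction}

Two random integers are coprime with probability $\zeta(2)^{-1}$. Elizalde and Woods \cite{ew} and Maze, Rosenthal and Wagner \cite{mrw} extended this classical fact to higher dimensions: for fixed $m>n$, the probability that $m$ random points of a growing cube generate $\Z^n$ tends to
$$Z(n,m):=\prod_{j=m-n+1}^m\zeta(j)^{-1}>0.435.$$
Nguyen and Wood \cite{nw} obtained the corresponding limit as $n\to\infty$ for vectors with independent, identically distributed coordinates from a wide class of distributions.

In algorithms, one has to generate an arbitrary lattice $\Lambda\subset\R^n$. The coordinates of a sample with respect to a basis are then dependent, and their ranges may differ by arbitrarily large factors. Fontein and Wocjan \cite{fw} met this problem in the analysis of quantum algorithms for units of number fields. They proved that $2n+1$ points generate $\Lambda$ with probability at least $0.092$ if they are drawn from two cubes of different sizes, the smaller of which has side at least $8n^{n/2}$ times the covering radius. They conjectured that $n+1$ points from one cube suffice and that the probability is close to $Z(n,n+1)$. For the discrete Gaussian distribution, Haviv and Regev \cite[Lemma 5.4]{hr} showed, in their work on the lattice isomorphism problem, that polynomially many samples of sufficiently large parameter form a generating set.

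In this article, we show that $n+1$ Gaussian samples generate any lattice with probability close to $Z(n,n+1)$, and that in high dimension this happens just above the smoothing parameter. The conjecture of Fontein and Wocjan follows, with $n^{n/2}$ replaced by $n^{5/2}\sqrt{\ln(2n)}$, up to a constant factor.

Several of our tools are adapted from earlier work. Comparing the samples with more concentrated ones is the method of Kahn, Koml\'os and Szemer\'edi \cite{kks} (see also \cite{tv}), which Maples \cite{map} carried over to finite fields. As in \cite{np} and \cite{nw}, we follow the rank modulo small primes step by step, and we watch only those large primes that divide a nonzero minor. The latter idea goes back to the sieve of Ekedahl \cite{ek}. In place of independence of the coordinates, we use two inequalities for the Gaussian mass of sublattices, Lemmas \ref{swap} and \ref{codim}.

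Section 2 collects facts on Gaussian measures and a sieve. Section 3 treats the extension of a left prime integer matrix by one random row. Section 4 leads up to the main result, Theorem \ref{main}. In Subsection 5.1, we pass to convex windows, and in Subsection 5.2, we deduce the conjecture.

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants which may change from line to line. These constants and those implied by $O(\cdot)$ are absolute, except in Section 4, where they may depend on the parameter $\delta$ and on nothing else. The letter $p$ always denotes a prime.

\subsection{Lattices and Gaussian Measures}

Let $\Lambda\subset\R^n$ be a lattice of full rank. We write $\Lambda^*$ for its dual, $\lambda_1\le\dots\le\lambda_n$ for its successive minima, $\nu$ for its covering radius and $|\cdot|$ for the Euclidean norm. We use the standard inequalities $\lambda_1\cdots\lambda_n\le n^{n/2}\det\Lambda$ and $\lambda_n\le2\nu$; see \cite{mg}.

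\begin{definition}
Set $\rho_{s,u}(x):=\exp(-\pi|x-u|^2/s^2)$ and $\rho_s:=\rho_{s,0}$, and extend these functions to countable sets by summation. The \textbf{discrete Gaussian distribution} $D_{\Lambda,s,u}$ gives $x\in\Lambda$ the probability $\rho_{s,u}(x)/\rho_{s,u}(\Lambda)$. The \textbf{smoothing parameter} $\eta_\varepsilon(\Lambda)$ of \cite{mr} is the least $s$ with $\rho_{1/s}(\Lambda^*)\le1+\varepsilon$.
\end{definition}

Poisson summation gives
\begin{equation}\label{poisson}
\rho_{s,u}(\Lambda)=\frac{s^n}{\det\Lambda}\sum_{y\in\Lambda^*}\rho_{1/s}(y)e^{2\pi i\langle u,y\rangle}.
\end{equation}
Hence, $\rho_{s,u}(\Lambda)\le\rho_s(\Lambda)$, the function $s\mapsto s^{-n}\rho_s(\Lambda)$ is non-increasing, and
\begin{equation}\label{smooth}
1-\varepsilon\le s^{-n}\det\Lambda\cdot\rho_{s,u}(\Lambda)\le1+\varepsilon\qquad\text{for }s\ge\eta_\varepsilon(\Lambda).
\end{equation}

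\begin{lemma}\label{mrl}\cite[Lemmas 3.2 and 3.3]{mr}
One has $\eta_{2^{-n}}(\Lambda)\le\sqrt n/\lambda_1(\Lambda^*)$ and $\eta_\varepsilon(\Lambda)\le\lambda_n\sqrt{\ln(2n(1+1/\varepsilon))/\pi}$.
\end{lemma}

The next statement is a simple form of the tail bound of Banaszczyk \cite{ban}.

\begin{lemma}\label{tail}
Let $s\ge\eta_{1/50}(\Lambda)$ and $X\sim D_{\Lambda,s,u}$. Then
$$\Pr(|X-u|>Ts)\le2^{n+1}e^{-2T^2}\qquad\text{for all }T>0.$$
In particular, $\E|X-u|\le Cs\sqrt n$ and $\nu\le s\sqrt n$.
\end{lemma}

\begin{proof}
The probability is at most $e^{-3\pi T^2/4}\rho_{2s,u}(\Lambda)/\rho_{s,u}(\Lambda)$, and \eqref{smooth} applies. Integration gives the bound on the mean. For $T=\sqrt n$, the probability is less than $1$ for every $u$, which bounds $\nu$.
\end{proof}

\begin{lemma}\label{dil}
For every lattice $\Lambda$ and $\kappa\ge1$, one has $\rho_\kappa(\Lambda\setminus\{0\})\ge\kappa\,\rho_1(\Lambda\setminus\{0\})$.
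\end{lemma}

\begin{proof}
The set $\Lambda\setminus\{0\}$ is a disjoint union of sets $\Z y\setminus\{0\}$. So it suffices to show that $f(t):=(\rho_t(\Z)-1)/t$ is increasing. For $t\le\sqrt{2\pi}$, each term of $f(t)=2\sum_{j\ge1}t^{-1}e^{-\pi j^2/t^2}$ is increasing. For $t\ge\sqrt{2\pi}$, we write $f(t)=\rho_{1/t}(\Z)-1/t$ by \eqref{poisson} and find
$$t^2f'(t)=1-4\pi t^3\sum_{j\ge1}j^2e^{-\pi j^2t^2}>0.$$
\end{proof}

\begin{lemma}\label{one}
Let $\sigma\ge1$ and $z\sim D_{\Z,\sigma,u}$. For $d\le\sigma$, each residue class modulo $d$ has probability $d^{-1}(1+O(e^{-\sigma^2/d^2}))$. For $d>\sigma$, each residue class, and thus each integer, has probability $O(1/\sigma)$.
\end{lemma}

\begin{proof}
Apply \eqref{poisson} to $\Z$ and $d\Z$, and note that $\rho_{1/t}(\Z)\le1+3e^{-\pi t^2}$ for $t\ge1$. For $d>\sigma$, the mass of a class is at most $\rho_\sigma(d\Z)\le\rho_1(\Z)$.
\end{proof}

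\begin{lemma}\label{basis}
The lattice $\Lambda$ has a basis $b_1,\dots,b_n$ whose Gram--Schmidt vectors satisfy, for every $j$,
$$|\tilde b_j|\le\lambda_j\qquad\text{and}\qquad\prod_{i\ge j}|\tilde b_i|\ge n^{-n/2}\prod_{i\ge j}\lambda_i.$$
\end{lemma}

\begin{proof}
Take linearly independent $v_j\in\Lambda$ with $|v_j|=\lambda_j$. Choose the basis so that, for every $j$, the vectors $b_1,\dots,b_j$ generate $\Lambda\cap\operatorname{span}(v_1,\dots,v_j)$. The component of $v_j$ along $\tilde b_j$ is a nonzero integer multiple of $\tilde b_j$, which gives the first inequality. The second follows from the first and from $\prod_i|\tilde b_i|=\det\Lambda\ge n^{-n/2}\prod_i\lambda_i$.
\end{proof}

\subsection{Left Primeness and a General Sieve}

\begin{definition}
A matrix $A\in\Z^{k\times m}$ with $k\le m$ is called \textbf{left prime} if its columns generate $\Z^k$. For $k=0$, the empty matrix is left prime and has the single maximal minor $1$.
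\end{definition}

By the Smith normal form, each of the following is equivalent to left primeness: $A$ has rank $k$ modulo every prime; the maximal minors of $A$ are coprime; the rows of $A$ are part of a basis of $\Z^m$. The following form of inclusion-exclusion combines the conditions at the individual primes. Note that every prime divides $0$.

\begin{lemma}\label{sieve}
Let $I$ be a random nonnegative integer, let $D\ge1$, and let $g$ be multiplicative with $0\le g(p)\le2p^{-2}$. Assume that
\begin{itemize}
\item[(a)] $|\Pr(d\mid I)-g(d)|\le\alpha$ for all squarefree $d\le D^2$,
\item[(b)] the probability that some prime $p>D$ divides $I$ is at most $\beta$.
\end{itemize}
Then
$$\Pr(I=1)=\prod_p(1-g(p))+O\big((\beta+D^2\alpha+D^{-1/2})^{1/2}\big).$$
\end{lemma}

\begin{proof}
We may assume $D^2\alpha\le1$. All sums below run over squarefree integers, for which $g(d)\le Cd^{-3/2}$. Let $\mathcal B$ be the event that $I$ has a squarefree divisor greater than $D$. On $\mathcal B$, there is either a prime divisor greater than $D$ or a squarefree divisor in $(D,D^2]$. Thus, $\Pr(\mathcal B)\le\beta+D^2\alpha+CD^{-1/2}$.

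Set $T:=\sum_{d\le D,\,d\mid I}\mu(d)$, and let $U$ be the number of terms of this sum. Outside $\mathcal B$, the variable $T$ is the indicator of $I=1$. On $\mathcal B$, one has $I\ne1$ and $|T|\le U$. By the Cauchy--Schwarz inequality,
$$|\Pr(I=1)-\E T|^2\le\Pr(\mathcal B)\,\E U^2.$$
It remains to observe that $\E T=\prod_p(1-g(p))+O(D\alpha+D^{-1/2})$ and
$$\E U^2\le D^2\alpha+\sum_{d,d'}g(\operatorname{lcm}(d,d'))\le1+\prod_p(1+3g(p))\le C.$$
\end{proof}

\section{Probability of Extending a Left Prime Matrix}

Coordinates that vary over a very long range will be exposed one at a time. The row-by-row approach is familiar from the case of $\Z^n$; compare \cite{ew}. We need a version whose error term depends only weakly on the rows already chosen.

\begin{theorem}\label{row}
Let $A\in\Z^{k\times m}$ be left prime with $m\ge k+2$, and let $\sigma\ge2$ and $N\ge1$. Form $A'$ by adding to $A$ a row $z$ with independent entries $z_i\sim D_{\Z,\sigma,u_i}$. Let $\beta_0$ be the probability that some maximal minor of $A$ or of $A'$ exceeds $\sigma^N$ in absolute value. Then $A'$ is left prime with probability
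$$\zeta(m-k)^{-1}+O\big((\beta_0+(m+N)\sigma^{-1/8})^{1/2}\big).$$
\end{theorem}

\begin{proof}
We apply Lemma \ref{sieve} to the greatest common divisor $I$ of the maximal minors of $A'$, with $D=\sigma^{1/4}$ and $g(d)=d^{k-m}$. A squarefree $d$ divides $I$ exactly when $z$ lies, modulo $d$, in the row module of $A$. This module has index $d^{m-k}$ in $(\Z/d\Z)^m$. By Lemma \ref{one}, condition (a) holds with $\alpha=Cme^{-\sigma}$.

For a given prime $p$, choose $k$ columns of $A$ that are independent modulo $p$. Once the entries of $z$ in these columns are fixed, the condition $p\mid I$ prescribes the residues of all other entries, of which there are at least two. Hence,
\begin{equation}\label{two}
\Pr(p\mid I)\le C\min(p,\sigma)^{-2}.
\end{equation}
So the primes in $(D,\sigma]$ contribute $O(1/D)$ to $\beta$.

For the primes $p>\sigma$, fix a nonzero maximal minor $\Delta_0$ of $A$, with column set $S$. We may assume $|\Delta_0|\le\sigma^N$, as otherwise $\beta_0=1$. At most $N$ of these primes divide $\Delta_0$, and by \eqref{two}, they contribute $O(N/\sigma^2)$. Now choose distinct $i_1,i_2\notin S$, and let $\Delta_l$ be the minor of $A'$ with column set $S\cup\{i_l\}$. It equals $\pm\Delta_0z_{i_l}$ plus a function of $(z_i)_{i\in S}$. Except with probability $\beta_0+O(1/\sigma)$, one therefore has $0<|\Delta_1|\le\sigma^N$, so that $\Delta_1$ has at most $N$ prime factors greater than $\sigma$. Condition on all entries but $z_{i_2}$. Each of these prime factors that does not divide $\Delta_0$ divides $\Delta_2$ with probability $O(1/\sigma)$. Altogether, (b) holds with $\beta=\beta_0+O(1/D+N/\sigma)$.
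\end{proof}

\section{Probability of Generating a Lattice}

We first consider lattices whose determinant is not extremely small, treating small and large primes separately. Theorem \ref{row} will then remove the restriction on the determinant.

Fix $0<\delta\le1$ and set
$$\varepsilon:=\delta^2/50,\qquad t_0:=1/(1+\delta),\qquad\kappa:=1+\delta/3,\qquad\gamma:=\delta^2/10.$$
Note that $(1+\delta/2)t_0\le1/\kappa\le2t_0$. Up to and including Theorem \ref{moderate}, we assume that $\eta_\varepsilon(\Lambda)\le t_0$, and we consider independent vectors
$$X_i\sim D_{\Lambda,1,u_i}\qquad\text{and}\qquad Y_i\sim D_{\Lambda,1/\kappa,0}.$$

\begin{definition}
For a sublattice $L\subset\Lambda$ of finite index, set
$$\varphi_t(L):=\frac{\rho_{1/t}(L^*)}{[\Lambda:L]}=t^{-n}\det\Lambda\cdot\rho_t(L),$$
as well as $a(L):=\varphi_1(L)/(1-\varepsilon)$ and $b(L):=\Pr(Y_1\in L)$.
\end{definition}

By \eqref{poisson} and \eqref{smooth}, one has
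\begin{gather}
\Pr(X_i\in L)\le a(L),\qquad[\Lambda:L]^{-1}\le a(L),\label{aa}\\
(1+\varepsilon)^{-1}\varphi_{1/\kappa}(L)\le b(L)\le\varphi_{1/\kappa}(L),\label{bb}\\
\left|\Pr(X_i\in L)-\frac1{[\Lambda:L]}\right|\le\frac{2\rho_1(L^*\setminus\Lambda^*)}{[\Lambda:L]}.\label{err}
\end{gather}
The first lemma says that a sublattice of unusually large mass gains further mass when the Gaussian is narrowed.

\begin{lemma}\label{swap}
Every sublattice $L$ of finite index satisfies
$$\text{(i)}\quad a(L)\le\frac{1+3\delta/5}{[\Lambda:L]}\qquad\text{or}\qquad\text{(ii)}\quad b(L)\ge e^{\delta^2/16}a(L).$$
\end{lemma}

\begin{proof}
Let $\theta:=\rho_1(L^*\setminus\{0\})$. If $\theta\le\delta/2$, then (i) holds because $1+\delta/2\le(1-\varepsilon)(1+3\delta/5)$. Otherwise, $\theta/(1+\theta)\ge\delta/3$. In this case, \eqref{bb} and Lemma \ref{dil}, applied to $L^*$, yield
$$\frac{b(L)}{a(L)}\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{1+\kappa\theta}{1+\theta}\ge\Big(1-\frac{\delta^2}{25}\Big)\Big(1+\frac{\delta^2}9\Big)\ge1+\frac{\delta^2}{15}\ge e^{\delta^2/16}.$$
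\end{proof}

The second lemma bounds the mass of a subspace modulo $p$, uniformly in $p$.

\begin{lemma}\label{codim}
If $p\Lambda\subset M\subset\Lambda$ and $[\Lambda:M]=p^r$, then $b(M)\le2e^{-\delta r/20}$.
\end{lemma}

\begin{proof}
Write $\varphi_t$ for $\varphi_t(M)$, which is non-increasing in $t$. For $t,t'\ge3t_0$, set $v:=(t^2+4t'^2)^{1/2}$ and $h:=tt'/v$, so that $h\ge t_0$. Completing the square gives
$$\rho_t(z-2x)\rho_{t'}(x)=\rho_v(z)\rho_{h,u(z)}(x)$$
with a centre $u(z)$ that does not depend on $x$. By \eqref{smooth},
$$\rho_t(M)\rho_{t'}(M)\le\sum_{z\in M}\sum_{x\in\Lambda}\rho_t(z-2x)\rho_{t'}(x)\le(1+\varepsilon)\frac{h^n}{\det\Lambda}\rho_v(M).$$
This means $\varphi_t\varphi_{t'}\le(1+\varepsilon)\varphi_v\le(1+\varepsilon)\varphi_{2t'}$. We take $t=3t_0$ and $k=\lceil\log_2p\rceil$, so that $2^{k-1}t\ge pt_0$. Iterating the inequality and using $M^*\subset p^{-1}\Lambda^*$, we obtain
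$$\varphi_t^k\le(1+\varepsilon)^{k-1}\varphi_{pt_0}\le(1+\varepsilon)^{k-1}p^{-r}\rho_{1/t_0}(\Lambda^*)\le(1+\varepsilon)^kp^{-r}.$$
Since $p^{1/k}\ge3/2$, it follows that $\varphi_{3t_0}\le(1+\varepsilon)(2/3)^r$. Moreover, $\varphi_{t_0}\le\varphi_{t_0}(\Lambda)\le1+\varepsilon$. By H\"older's inequality, $\ln\varphi_t$ is a convex function of $t^2$. As $\kappa^{-2}=(1-\tau)t_0^2+\tau(3t_0)^2$ for some $\tau\in[\delta/8,1]$, we conclude that
$$b(M)\le\varphi_{1/\kappa}\le(1+\varepsilon)(2/3)^{\delta r/8}\le2e^{-\delta r/20}.$$
\end{proof}

Let $g_m$ be the multiplicative function on squarefree integers with
$$g_m(p):=1-\prod_{j=m-n+1}^m(1-p^{-j})\le2p^{-(m-n+1)}.$$
For $m\ge n$, this is the probability that $m$ uniform vectors fail to span $\Lambda/p\Lambda$.

\begin{theorem}\label{small}
Let $n\le m\le3n$, and let $d\le e^{\gamma\sqrt n}$ be squarefree. The probability that $X_1,\dots,X_m$ span $\Lambda/p\Lambda$ for none of the primes $p\mid d$ equals $g_m(d)+O(e^{-cn})$.
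\end{theorem}

\begin{proof}
For $y\in d^{-1}\Lambda^*$, let $L_y:=\{x\in\Lambda:\langle x,y\rangle\in\Z\}$. Its index is the order of $y$ modulo $\Lambda^*$.

\medskip\noindent\textbf{Claim:}
$$S:=\sum_{y\in d^{-1}\Lambda^*\setminus\Lambda^*}\rho_1(y)\,a(L_y)^n=O(e^{-cn}).$$

\noindent Proof of the claim: For an integer $\ell\ge2$, one has $\ell\ge1+\delta$ and therefore
$$\rho_1(\ell^{-1}\Lambda^*)=\rho_\ell(\Lambda^*)\le(\ell t_0)^n\rho_{1/t_0}(\Lambda^*)\le2(\ell t_0)^n.$$
Sort the $y$ for which $L_y$ satisfies (i) of Lemma \ref{swap} by their order $\ell\mid d$. Together, they contribute at most $2d\,((1+3\delta/5)t_0)^n=O(e^{-cn})$.

The lattice $L_y$ depends only on $y+\Lambda^*$, and $\rho_1(y+\Lambda^*)\le\rho_1(\Lambda^*)\le2$. Thus, the remaining $y$ contribute at most
\begin{equation}\label{mom}
2e^{-\delta^2n/16}\sum_{y\in d^{-1}\Lambda^*/\Lambda^*}b(L_y)^n=2e^{-\delta^2n/16}\,\E[\Lambda:M],
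\end{equation}
where $M:=\Z Y_1+\dots+\Z Y_n+d\Lambda$. Indeed, $Y_1,\dots,Y_n\in L_y$ holds exactly for the classes $y\in M^*/\Lambda^*$.

Suppose that the span of $Y_1,\dots,Y_n$ modulo $p$ has codimension $r$. Then $r$ of these vectors lie in the span of their predecessors, and each such span has codimension at least $r$. By Lemma \ref{codim}, this has probability at most $n^r(2e^{-\delta r/20})^r$. If $r$ is the largest codimension among the primes $p\mid d$, then $[\Lambda:M]\le d^r$. Hence,
\begin{align*}
\E[\Lambda:M]&\le1+d\sum_{r=1}^n(2nd)^re^{-\delta r^2/20}\le1+nd\exp\big(5\delta^{-1}\ln^2(2nd)\big)\\
&\le\exp\big(\delta^3n/20+O(\sqrt n\ln(2n))\big).
\end{align*}
So \eqref{mom} is $O(e^{-cn})$, and the claim is proven.

\medskip
For $\ell\mid d$ and $0\le j<m$, let $L_{j,\ell}:=\Z X_1+\dots+\Z X_j+\ell\Lambda$. A vector $y$ lies in $L_{j,\ell}^*$ if and only if $y\in\ell^{-1}\Lambda^*$ and $X_1,\dots,X_j\in L_y$. By \eqref{aa}, the latter has probability at most $a(L_y)^{\min(j,n)}$. For $j<n$ and $y\in\ell^{-1}\Lambda^*$, one has in addition $[\Lambda:L_{j,\ell}]^{-1}\le\ell^{j-n}\le a(L_y)^{n-j}$. Consequently, \eqref{err} gives
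\begin{equation}\label{step}
\E\left|\Pr(X_{j+1}\in L_{j,\ell}\mid X_1,\dots,X_j)-[\Lambda:L_{j,\ell}]^{-1}\right|\le2S.
\end{equation}

Let $\mathbf r_j$ be the list of the ranks of $X_1,\dots,X_j$ modulo the primes $p\mid d$. The event $X_{j+1}\in L_{j,\ell}$ says that the rank increases at no prime dividing $\ell$. By inclusion-exclusion, the conditional probabilities of these events determine the conditional law of $\mathbf r_{j+1}$. For uniform vectors in $\Lambda/d\Lambda$, they equal $[\Lambda:L_{j,\ell}]^{-1}$, which is a function of $\mathbf r_j$, so that the ranks form a Markov chain. By \eqref{step}, the conditional law of $\mathbf r_{j+1}$ differs from the transition law of this chain at $\mathbf r_j$ by at most $2d^2S$ in expected total variation. Coupling the two processes step by step, we see that the two laws of $\mathbf r_m$ differ by at most $2md^2S=O(e^{-cn})$. For uniform vectors, the probability in question is $g_m(d)$.
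\end{proof}

The error term of Theorem \ref{small} cannot be summed over all primes. However, Lemmas \ref{swap} and \ref{codim} are uniform in $p$, and this allows us to treat all large primes at once.

\begin{theorem}\label{moderate}
Let $n<m\le3n$, $\det\Lambda\ge e^{-n^3}$ and $|u_i|\le e^{n^2}$ for all $i$. Then $X_1,\dots,X_m$ generate $\Lambda$ with probability $Z(n,m)+O(e^{-c\sqrt n})$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $\delta$. Let $I$ be the index of the subgroup generated by $X_1,\dots,X_m$, with $I:=0$ if the index is infinite, and let $D:=e^{\gamma\sqrt n/2}$. Theorem \ref{small} provides condition (a) of Lemma \ref{sieve} with $g=g_m$ and $\alpha=O(e^{-cn})$. Since $\prod_p(1-g_m(p))=Z(n,m)$, it suffices to prove (b) with $\beta=O(n^4/D)$.

If $p\mid I$, then one of $X_1,\dots,X_{n+1}$ lies, modulo $p$, in the span of the other $n$, and this span is a proper subspace. Set $L_p:=\Z X_1+\dots+\Z X_n+p\Lambda$. After renumbering, and at the cost of a factor $n+1$, we only have to show that
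\begin{equation}\label{goal}
\Pr\big(X_{n+1}\in L_p\ne\Lambda\text{ for some }p>D\big)=O(n^3/D).
\end{equation}

Call a vector \emph{short} if its norm is at most $2e^{n^2}$, and call an $n$-tuple of lattice vectors \emph{regular} if they are short and linearly independent. By Lemma \ref{tail}, each $X_i$ and each $Y_i$ is short except with probability $e^{-n}$. Theorem \ref{small}, applied to $n$ vectors and a prime in $(D,2D]$, now shows that $(X_1,\dots,X_n)$ is regular except with probability $O(1/D)$. A regular tuple generates a sublattice of index at most $e^{3n^3}$. Hence, it fails to span $\Lambda/p\Lambda$ for at most $5n^3$ primes.

Let $\mathcal L$ be the set of all lattices $L$ with $a(L)>2/D$ and $p\Lambda\subset L\subsetneq\Lambda$ for some prime $p>D$. This prime is unique. Since $[\Lambda:L]>D$, every $L\in\mathcal L$ satisfies (ii) of Lemma \ref{swap}. We say that an $n$-tuple \emph{determines} $L$ if it is regular and, together with $p\Lambda$, generates $L$. Each tuple determines at most $5n^3$ members of $\mathcal L$. Let $E_L$ be the event that $(X_1,\dots,X_n)$ determines $L$.

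If $(X_1,\dots,X_n)$ is regular and no $E_L$ occurs, then the conditional probability of the event in \eqref{goal} is at most $5n^3\cdot2/D$. Thus, the following claim completes the proof.

\medskip\noindent\textbf{Claim:} $\sum_{L\in\mathcal L}\Pr(E_L)=O(e^{-cn})$.

\medskip\noindent Proof of the claim: Set $k:=\lceil n^{2/3}\rceil$ and $h:=n-k$. Fix $L\in\mathcal L$ with its prime $p$. Let $F_L$ be the event that $Y_1,\dots,Y_h$ are short, lie in $L$ and are linearly independent in $\Lambda/p\Lambda$. Expose these vectors one by one. By Lemma \ref{codim}, each meets the requirements with conditional probability at least
$$b(L)-e^{-n}-2e^{-\delta k/20}\ge\Big(1-\frac1{2n}\Big)b(L),$$
where we used that $b(L)>2/D$ and that $n$ is large. Hence, $\Pr(F_L)\ge b(L)^h/2$.

Suppose that $E_L$ and $F_L$ both occur. Since $X_1,\dots,X_n$ span $L/p\Lambda$, some of them extend $Y_1,\dots,Y_h$ to a basis of $L/p\Lambda$. The resulting vectors are independent modulo $p$ and therefore over $\R$. Since $X_1,\dots,X_n$ also span $\R^n$, further ones extend this family to a basis of $\R^n$. In total, exactly $k$ vectors are added. So there is a set $T\subset\{1,\dots,n\}$ of size $k$ for which the tuple
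$$V_T:=(Y_1,\dots,Y_h,(X_i)_{i\in T})$$
determines $L$. The $h$ unused vectors among $X_1,\dots,X_n$ lie in $L$, and for fixed $T$, they are independent of $V_T$. Therefore,
$$\Pr(E_L)\Pr(F_L)\le a(L)^h\sum_{|T|=k}\Pr(V_T\text{ determines }L).$$
We divide by $\Pr(F_L)$, use (ii) of Lemma \ref{swap} and sum over $L$. This gives
$$\sum_{L\in\mathcal L}\Pr(E_L)\le2e^{-\delta^2h/16}\binom nk\,5n^3=O(e^{-cn}).$$
\end{proof}

We now drop the standing assumption on $\Lambda$ and combine Theorems \ref{row} and \ref{moderate}.

\begin{theorem}\label{main}
For every $0<\delta\le1$, there are $c,C>0$ with the following property. Let $\Lambda\subset\R^n$ be any lattice of full rank, let $m>n\ge1$, and let $s=w\cdot\eta_{\delta^2/100}(\Lambda)$ with $w\ge1+\delta$. Let $X_i\sim D_{\Lambda,s,u_i}$ be independent, with $|u_i|\le s(we^m)^{10}$ for $i=1,\dots,m$. Then
$$\Big|\Pr(X_1,\dots,X_m\text{ generate }\Lambda)-\prod_{j=m-n+1}^m\zeta(j)^{-1}\Big|\le Cw^{-c}e^{-c\sqrt m}.$$
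\end{theorem}

\begin{proof}
Rescale so that $s=1$, and set $W:=\sqrt w\,e^{\sqrt m}$, so that $W>4$. Take the basis of Lemma \ref{basis}, and let $J$ be the number of indices $j$ with $\lambda_j\le1/W$. For $j\le J$, one has $\sigma_j:=1/|\tilde b_j|\ge1/\lambda_j\ge W$. Let $\Pi$ be the orthogonal projection onto $\operatorname{span}(b_1,\dots,b_J)^\perp$. The lattice $\Lambda':=\Pi\Lambda$ has rank $n':=n-J$.

\medskip\noindent\textbf{Step 1:} Sampling the first $J$ coordinates successively.

For $x=\sum_jx_jb_j$, one has
$$\rho_{1,u}(x)=\rho_{1,\Pi u}(\Pi x)\prod_{j\le J}\rho_{\sigma_j,t_j}(x_j),$$
where $t_j\in\R$ depends only on $u$ and $x_{j+1},\dots,x_n$. As in \cite{gpv}, we draw $\Pi x$ from $D_{\Lambda',1,\Pi u}$ and then $x_j$ from $D_{\Z,\sigma_j,t_j}$ for $j=J,\dots,1$. Since $\rho_{\sigma_j,t}(\Z)=\sigma_j(1+O(e^{-W^2}))$ for all $t$, the resulting law agrees with $D_{\Lambda,1,u}$ up to a factor $1+O(ne^{-W^2})$. At a cost of $O(m^2e^{-W^2})$ in total variation, we may assume that all $X_i$ are drawn in this way.

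Write the coordinates of $X_1,\dots,X_m$ as the columns of an $n\times m$ matrix. Let $A_j$ consist of its rows $j,\dots,n$, and let $P_j$ be the probability that $A_j$ is left prime. We have to estimate $P_1$. Note that $P_{J+1}$ is the probability that the $\Pi X_i$ generate $\Lambda'$.

\medskip\noindent\textbf{Step 2:} The rows $J,\dots,1$.

Set $R:=2(we^m)^{10}$. By Lemma \ref{tail} and Step 1, all $X_i$ have norm at most $R$ except with probability $O(m^2/W)$. Assume that they do, and let $j\le J$ and $l\in\{j,j+1\}$. Up to sign, a maximal minor of $A_l$ multiplied by $\prod_{i\ge l}|\tilde b_i|$ is the volume spanned by orthogonal projections of $n-l+1$ of the samples. By Lemma \ref{basis}, the minor has absolute value at most
$$(\sqrt n\,R\,\sigma_j)^n\le\sigma_j^{22m^2}.$$
Here, we used $w\le\sigma_j^2$ and $\sigma_j>4$.

The matrix $A_j$ can only be left prime if $A_{j+1}$ is. We condition on $A_{j+1}$, apply Theorem \ref{row} with $k=n-j$ and $N=22m^2$, and average, using the concavity of the square root. This yields
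$$P_j=\zeta(m-n+j)^{-1}P_{j+1}+O(mW^{-1/16})\qquad\text{for }j\le J.$$
Consequently, with $Z(0,m):=1$,
\begin{equation}\label{red}
|P_1-Z(n,m)|\le|P_{J+1}-Z(n',m)|+O(m^2W^{-1/16}).
\end{equation}
The last term has the required size. If $J=n$, then $P_{J+1}=1$, and the proof is finished.

\medskip\noindent\textbf{Step 3:} The lattice $\Lambda'$.

Let $J<n$. By Lemma \ref{tail}, one has $1/W<\lambda_n\le2\nu\le2\sqrt n/w$, and thus $w\le4me^{2\sqrt m}$. It is therefore enough to show that
\begin{equation}\label{narrow}
P_{J+1}=Z(n',m)+O(e^{-c\sqrt m}),
\end{equation}
and we may assume that $m$ is large. The dual of $\Lambda'$ is contained in $\Lambda^*$, so $\rho_{1+\delta}(\Lambda'^*)\le1+\delta^2/100$. Furthermore, $|\Pi u_i|\le e^{Cm}$, and Lemma \ref{basis} gives $\det\Lambda'\ge(\sqrt nW)^{-n}\ge e^{-Cm^2}$.

Case 1: $n'\ge m/3$. All hypotheses of Theorem \ref{moderate} hold for $\Lambda'$, and \eqref{narrow} follows.

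Case 2: $n'<m/3$. Set $n'':=\lceil m/3\rceil$ and form the orthogonal sum $\Lambda'':=\Lambda'\oplus m^{-1}\Z^{n''-n'}$. For large $m$, one has $\rho_{1+\delta}(\Lambda''^*)\le1+\delta^2/50$ and $\det\Lambda''\ge e^{-Cm^2}$. So Theorem \ref{moderate} applies to $\Lambda''$ with the centres $(\Pi u_i,0)$. A Gaussian on $\Lambda''$ is a product measure, and generators of $\Lambda''$ project to generators of $\Lambda'$. Hence, $P_{J+1}\ge Z(n'',m)-O(e^{-c\sqrt m})$. Both $Z(n'',m)$ and $Z(n',m)$ equal $1-O(2^{-m/2})$, and \eqref{narrow} follows again.

Inserting \eqref{narrow} into \eqref{red} completes the proof.
\end{proof}

\begin{remark}\label{sharp}
The factor $1+\delta$ cannot be replaced by $1-\delta$. Fix $\delta,\varepsilon'\in(0,1)$ and set $t:=1-\delta/2$. By Siegel's mean value theorem \cite{sie}, applied to a random lattice of determinant $1$ and to its dual, there is for every $n\ge2$ a lattice with
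$$\rho_t(\Lambda\setminus\{0\})+\rho_t(\Lambda^*\setminus\{0\})\le2t^n.$$
For large $n$, this gives $s:=(1-\delta)\eta_{\varepsilon'}(\Lambda)\le(1-\delta)/t\le t$. Then $m$ samples from $D_{\Lambda,s,0}$ are all zero with probability at least $1-2mt^n$.
\end{remark}

\section{Application to Convex Windows and the Conjecture of Fontein and Wocjan}

\subsection{Uniform Samples from a Convex Window}

Adding a small Gaussian vector hardly changes the uniform distribution on the lattice points of a large convex set. Since Theorem \ref{main} allows distant centres, this reduces uniform samples to Gaussian ones. We write $\eta:=\eta_{1/100}(\Lambda)$.

\begin{lemma}\label{shift}
Let $K$ be a bounded convex set that contains a closed ball of radius $r\ge\nu$. Let $X$ be uniform on $K\cap\Lambda$ and let $x\in\Lambda$. Then the total variation distance between $X$ and $X+x$ is at most $n(|x|+2\nu)/r$.
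\end{lemma}

\begin{proof}
The distance equals $\Pr(X+x\notin K)$, and we may assume $|x|+\nu<r$. Let $K_t$ be the dilate of $K$ by the factor $t$ about the centre of the ball. By convexity, all points within distance $t'r$ of a point of $K_t$ lie in $K_{t+t'}$. The Voronoi cells of $\Lambda$ have volume $\det\Lambda$ and circumradius $\nu$. Hence, for $t\ge\nu/r$,
$$\operatorname{vol}(K_{t-\nu/r})\le|K_t\cap\Lambda|\det\Lambda\le\operatorname{vol}(K_{t+\nu/r}).$$
If $X\in K_{1-|x|/r}$, then $X+x\in K$. This has probability at least
$$\left(\frac{r-|x|-\nu}{r+\nu}\right)^n\ge1-\frac{n(|x|+2\nu)}r.$$
\end{proof}

\begin{theorem}\label{window}
Let $m>n$. Let $K$ be a convex set that contains a closed ball of radius $r\ge4mn^{3/2}\eta$ and lies within distance $e^{2n}r$ of the origin. Then $m$ independent uniform points of $K\cap\Lambda$ generate $\Lambda$ with probability
$$Z(n,m)+O\big((mn^{3/2}\eta/r)^c\big).$$
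\end{theorem}

\begin{proof}
Define $w\ge2$ by $r=w^2mn^{3/2}\eta$, and set $s:=w\eta$. Let $X_1,\dots,X_m$ be the uniform points, and let $G_1,\dots,G_m\sim D_{\Lambda,s,0}$ be independent of them and of each other. By Lemmas \ref{tail} and \ref{shift}, the tuples $(X_i)_i$ and $(X_i+G_i)_i$ have total variation distance at most
$$mn(\E|G_1|+2\nu)/r\le Cmn^{3/2}s/r=C/w.$$
Given $X_1,\dots,X_m$, the vectors $X_i+G_i$ are independent with laws $D_{\Lambda,s,X_i}$. Their centres satisfy $|X_i|\le e^{2n}mn^{3/2}ws\le s(we^m)^{10}$. By Theorem \ref{main} with $\delta=1$, they generate $\Lambda$ with probability $Z(n,m)+O(w^{-c})$.
\end{proof}

The result can also be stated without reference to a Euclidean structure. Recall that the \textbf{lattice width} of a convex body $K$ is
$$\omega:=\min_{y\in\Lambda^*\setminus\{0\}}\ \max_{x,x'\in K}\langle y,x-x'\rangle.$$

\begin{corollary}
Let $m>n$, and let $K$ be a convex body that contains the origin and has lattice width $\omega\ge24mn^3$. Then $m$ independent uniform points of $K\cap\Lambda$ generate $\Lambda$ with probability $Z(n,m)+O((mn^3/\omega)^c)$.
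\end{corollary}

\begin{proof}
The statement is invariant under linear isomorphisms. By John's theorem \cite{john}, we may assume that $K$ lies between concentric balls of radii $r$ and $nr$. Then $K$ lies within distance $2nr$ of the origin, and $\omega\le2nr\lambda_1(\Lambda^*)$. Tripling $s$ raises each term of $\rho_{1/s}(\Lambda^*\setminus\{0\})$ to the ninth power, so Lemma \ref{mrl} gives $\eta\le3\sqrt n/\lambda_1(\Lambda^*)$. Thus, $mn^{3/2}\eta/r\le6mn^3/\omega$, and Theorem \ref{window} applies.
\end{proof}

\subsection{Generation by $n+1$ Points of a Cube}

Conjecture 1.2 of \cite{fw} asserts the following for every $n$. There are a constant $0<c_n<1$ and a rational function $f_n(x,y)$, bounded on every region $0<x\le x_0$, $y_0\le y\le x^{1/n}$ with $y_0>0$, such that $n+1$ uniform points of $\Lambda\cap[0,B)^n$ generate $\Lambda$ with probability at least $c_n$ whenever $B>f_n(\det\Lambda,\lambda_1)$. It further asserts that $c_n$ can be taken close to $Z(n,n+1)$.

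\begin{theorem}\label{fwc}
For every $\xi>0$, there is a constant $C_\xi$, independent of $n$ and $\Lambda$, with the following property. If
$$B\ge C_\xi\,n^{5/2}\sqrt{\ln(2n)}\;\lambda_n,$$
then the probability that $n+1$ independent uniform points of $\Lambda\cap[0,B)^n$ generate $\Lambda$ differs from $\prod_{j=2}^{n+1}\zeta(j)^{-1}$ by at most $\xi$. In particular, the conjecture of Fontein and Wocjan is true, and one can take $c_n\ge0.43$ for all $n$.
\end{theorem}

\begin{proof}
The cube contains a closed ball of radius $r=B/3$ and lies within distance $3\sqrt n\,r\le e^{2n}r$ of the origin. By Lemma \ref{mrl}, one has $\eta\le C\sqrt{\ln(2n)}\,\lambda_n$. The first statement now follows from Theorem \ref{window} with $m=n+1$.

Since $\lambda_n\le n^{n/2}\det\Lambda/\lambda_1^{n-1}$, the conjecture holds, for any $0<\xi\le0.005$, with
$$f_n(x,y)=C_\xi\,n^{(n+5)/2}\sqrt{\ln(2n)}\;\frac{x}{y^{n-1}}\qquad\text{and}\qquad c_n=Z(n,n+1)-\xi.$$
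\end{proof}

\section{Conclusion}

The product $\prod_{j=m-n+1}^m\zeta(j)^{-1}$ describes the probability of generating every lattice, both for Gaussian samples and for uniform samples from a convex window. For Gaussian samples, Theorem \ref{main} and Remark \ref{sharp} locate the threshold that is valid for all lattices at the smoothing parameter. For cubes, Theorem \ref{fwc} reduces the $2n+1$ points and two windows of \cite{fw} to $n+1$ points and one window of polynomial size relative to the covering radius. We have not computed the constants $c$, $C$ and $C_\xi$, and we do not claim that the exponent $5/2$ is optimal. The smallest admissible size of the cube remains to be determined, as does the question whether $e^{-c\sqrt m}$ in Theorem \ref{main} can be improved to $e^{-cm}$.

\end{document}
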